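# Decoupling and level-set percolation for non-convex $\nabla\varphi$ models at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider gradient interface models on $\mathbb Z^d$, $d\ge3$, whose potential is only assumed to be even and to grow at least like a positive power. Multiple wells, hard cores and arbitrarily low temperatures are allowed. For every such potential we construct a Gibbs measure whose level sets undergo a non-trivial percolation phase transition. Connectivities decay stretched exponentially above high levels, and there is a locally unique infinite cluster above low levels. Rodriguez proved this for uniformly convex potentials, and proved the subcritical half for their perturbations at high temperature. We replace the random walk representation and the Brascamp–Lieb inequality used there by a decoupling inequality and a concentration inequality. Both follow from reflection positivity in coordinate and diagonal hyperplanes.

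## 0 Introduction

The level sets of a massless field on $\mathbb Z^d$, $d\ge 3$, form a percolation model with slowly decaying correlations. For the Gaussian free field their study goes back to [BLM87]. The phase transition was shown to be non-trivial in [RS13] and sharp in [DGRS23]. Rodriguez [Ro16] proved non-triviality for $\nabla\varphi$ models with uniformly convex potential, by means of a decoupling inequality. He also obtained a subcritical phase for compactly supported non-convex perturbations at high temperature, and raised the problem of relaxing uniform ellipticity. The purpose of this paper is to prove non-triviality with no assumption on convexity, smoothness or temperature.

The measures in question are formally given by
$$d\mu(\varphi)\propto \exp\Big(-\beta\sum_{x\sim y}V(\varphi_x-\varphi_y)\Big)\,d\varphi ,\tag{0.1}$$
with one term for each nearest-neighbor edge. We assume only that
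$$\begin{gathered}V:\mathbb R\to\mathbb R\cup\{+\infty\}\text{ is Borel, even, and finite on a set of positive measure,}\\ V(\eta)\ge A|\eta|^\alpha-A'\ \text{ for some }A,A'>0\text{ and }\alpha\in(0,1].\end{gathered}\tag{0.2}$$
Since $\beta V$ satisfies (0.2) whenever $V$ does, we set $\beta=1$. Examples are the double well $\beta(\eta^2-1)^2$ for any $\beta>0$, the potentials $|\eta|^p$ for any $p>0$, and the hammock potential $\infty\cdot 1\{|\eta|>1\}$.

Let $E^{\geqslant h}=\{x:\varphi_x\ge h\}$. Our main result, Theorem 4.1, provides for every such $V$ a translation-invariant Gibbs measure $\mu$ and a number $H<\infty$ such that
$$\begin{gathered}\text{for }h\ge H,\text{ the probability that }x\text{ and }y\text{ are connected in }E^{\geqslant h}\\ \text{decays stretched exponentially in }|x-y|,\end{gathered}\tag{0.3}$$
$$\begin{gathered}\text{for }h\le -H,\ E^{\geqslant h}\text{ a.s. has a unique infinite cluster, and local uniqueness}\\ \text{at scale }L\text{ fails with probability stretched exponentially small in }L.\end{gathered}\tag{0.4}$$

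Results on non-convex potentials have so far required a perturbative regime or some monotonicity. High temperatures are treated in [CD12], and low temperatures with a single well in [AKM16]. Gibbs measures need not be unique [BK07]. Sellke [Se24] proved localization, conjectured in [BLL75], for potentials that increase at a definite rate on $\mathbb R_+$. Buchholz, Cotar and Schweiger [BCS26] obtained Helffer–Sjöstrand representations and Brascamp–Lieb inequalities under the main assumption $V'(\eta)\ge c\eta$ on $\mathbb R_+$. None of these works covers a double well at low temperature.

Statements (0.3) and (0.4) also ask for more than localization. A bound on covariances cannot exclude rare infinite tubes along which the field is high. Random interlacements, for instance, have covariances of order $|x|^{2-d}$ and percolate at every density. One needs estimates whose cost multiplies along a path.

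We now describe how such estimates are obtained. We work with gradient fields that are reflection positive in all coordinate and diagonal hyperplanes through sites. To an event $E$ in a box $B$ we attach a number $\|E\|_B\ge\mu(E)$. It measures the probability, per copy, of seeing a long row of mirror images of $E$. A row running in one direction also crosses the hyperplanes of another direction. As a result, all directions give the same answer up to a fixed power. This yields the decoupling inequality, Theorem 2.1: for events in boxes $B_i\subset B$ which are separated along an axis,
$$\Big\|\bigcap_i E_i\Big\|_B\le\prod_i\|E_i\|_{B_i}^{1/4}.\tag{0.5}$$

The inequality applies to events depending only on gradients. To use it for level sets, we measure heights relative to a local average and adjust the level slightly when the scale changes. The resulting error term is controlled by a concentration inequality, Theorem 3.2, which holds in the same norm. Its proof starts from a Hoeffding bound for observables that are odd under a reflection. This bound reduces a linear statistic to its slices in one direction. Changing direction and slicing again, we reach a single edge after $d$ steps.

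It remains to find a Gibbs measure with all these reflections. Periodic boundary conditions do not supply one, since a torus is not reflection positive in both kinds of hyperplanes. We select the measure by a variational argument, in Theorem 5.1.

The norms underlying (0.5) are those of the multiple reflection and chessboard estimates, see [FILS78] and [GJ87, §10.5]. Chessboard estimates were used for gradient models with general potentials in [MP15]. Coordinate and diagonal reflections were combined in [AD21] to study the Ising two-point function. Lemma 3.1 was suggested by the forward–backward martingale decomposition of [LZ88]. The renormalization follows the pattern of [Sz12], [RS13] and [Ro16].

This paper is organized as follows. Section 1 introduces the class $\mathscr R$ of reflection positive gradient fields and the slab norms. Section 2 contains the decoupling inequality, and Section 3 the concentration inequality. Section 4 deduces (0.3) and (0.4) for all fields in $\mathscr R$. Section 5, which is independent of Sections 2–4, shows that $\mathscr R$ contains a gradient Gibbs measure for every $V$. Remark 5.5 lists what is not proved.

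Constants $c,C$ are positive, may change from line to line, and depend only on $d$ and on $V$ or the constants in (1.3). Numbered constants are fixed.

## 1 Preliminaries

Throughout, $d\ge3$. We write $|\cdot|$ for the $\ell^\infty$-norm on $\mathbb Z^d$, $B(x,L)$ for the corresponding closed balls, and $|f|_2$ for the $\ell^2$-norm of a function. Diameters refer to $|\cdot|$. Paths are nearest-neighbor paths, whereas a $*$-path makes steps with $|x-y|=1$.

Let $w=e^{-V}$. For finite $\Lambda\subset\mathbb Z^d$, let $W_\Lambda$ be the product of $w(\varphi_x-\varphi_y)$ over the edges inside $\Lambda$. Let $W^\Lambda$ be the product over the edges with at least one endpoint in $\Lambda$, and set $Z^\Lambda=\int W^\Lambda d\varphi_\Lambda$. A probability measure on $\mathbb R^{\mathbb Z^d}$ is a *Gibbs measure* if, for every $\Lambda$, one has $Z^\Lambda>0$ a.s. and the law of $\varphi_\Lambda$ given $\varphi_{\Lambda^c}$ is $W^\Lambda d\varphi_\Lambda/Z^\Lambda$.

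A *gradient field* is a random element of $\mathbb R^{\mathbb Z^d}$ modulo additive constants. Its law is a *gradient Gibbs measure* if the same condition holds for the representative with $\varphi_o=0$, where $o\notin\Lambda$.

An observable *lives on* $D\subset\mathbb Z^d$ if it is a bounded measurable function of the differences $\varphi_x-\varphi_y$, $x,y\in D$. Events are identified with their indicators, and $\nu[F]$ denotes expectation. An automorphism $g$ of $\mathbb Z^d$ acts by $(gF)(\varphi)=F(\varphi\circ g)$.

The set of *directions* is $\mathcal V=\{\pm e_i\}\cup\{\pm e_i\pm e_j:i\ne j\}$. For $v\in\mathcal V$ we put $t_v=2v/(v\cdot v)$, so that
$$T:=\{t_v:v\in\mathcal V\}=\{\pm2e_i\}\cup\{\pm e_i\pm e_j:i\neq j\}.$$
We call $x\cdot v$ the *level* of $x$. The levels of neighboring sites differ by at most one. For $n\in\mathbb Z$, the reflection in the *mirror* $\{x\cdot v=n\}$ is the automorphism
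$$\theta_{v,n}(x)=x-(x\cdot v-n)t_v.\tag{1.1}$$
We write $\theta_n$ when $v$ is clear. Note that $\theta_n\theta_{n'}$ is the translation by $(n-n')t_v$.

A measure $\nu$ is *reflection positive* if it is invariant under all automorphisms of $\mathbb Z^d$ and
$$\nu[F\cdot\theta_{v,n}F]\ge0\quad\text{for all }v,\ n\text{ and all }F\text{ living on }\{x\cdot v\ge n\}.\tag{1.2}$$
We let $\mathscr R$ be the set of reflection positive laws of gradient fields for which, with suitable $c,C>0$ and $\alpha\in(0,1]$,
$$\nu\big(|\varphi_{ie_1}-\varphi_{(i-1)e_1}|>b\text{ for all }1\le i\le m\big)\le\big(Ce^{-cb^\alpha}\big)^m,\qquad m\ge1,\ b>0.\tag{1.3}$$

Fix $\nu\in\mathscr R$ and $v\in\mathcal V$. For $F$ living on one closed side of the mirror at level $n$, set $[F]_n=\nu[F\cdot\theta_nF]^{1/2}$. If $G$ and $J$ live on opposite sides, the Cauchy–Schwarz inequality for the form (1.2) gives
$$|\nu[GJ]|\le[G]_n[J]_n.\tag{1.4}$$
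For integers $a<b$ and $F$ living on the *slab* $\Sigma=\{a\le x\cdot v\le b\}$, define
$$N_\Sigma(F)=\sup\big\{|\nu[GFJ]|:\ [G]_a\le1,\ [J]_b\le1\big\},\tag{1.5}$$
where $G$ lives on $\{x\cdot v\le a\}$ and $J$ lives on $\{x\cdot v\ge b\}$. This is a seminorm. It is invariant under automorphisms acting on both $F$ and $\Sigma$, and $|\nu[F]|\le N_\Sigma(F)$.

With $m=b-a$, define $F^{(1)}=F$ and $F^{(2k)}=F^{(k)}\cdot\theta_{b-km}F^{(k)}$ for $k=1,2,4,\dots$. Thus $F^{(k)}$ is the product of $k$ successive mirror images of $F$. The following facts are standard, and we include the proof.

**Lemma 1.1.** $(\nu\in\mathscr R,\ v\in\mathcal V)$

(i) *One has*
$$N_\Sigma(F)\le\liminf_{j\to\infty}\nu\big[|F^{(2^j)}|\big]^{2^{-j}}\le\|F\|_\infty.\tag{1.6}$$

(ii) *If $F_1,\dots,F_k$ live on slabs $\Sigma_1,\dots,\Sigma_k\subset\Sigma$ with disjoint interiors, then $N_\Sigma(\prod_i F_i)\le\prod_i N_{\Sigma_i}(F_i)$.*

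(iii) *If $0\le F\le F'$, then $N_\Sigma(F)\le N_\Sigma(F')$.*

*Proof.* Let $J$ be as in (1.5). Applying (1.4) at level $b-2km$,
$$[F^{(k)}J]_{b-km}^2=\nu\big[\theta_{b-km}J\cdot F^{(2k)}J\big]\le[J]_b\,[F^{(2k)}J]_{b-2km}.$$
By iteration, $[FJ]_a\le\big(\|J\|_\infty^2\,\nu[|F^{(2^j)}|]\big)^{2^{-j}}$ for every $j\geq1$. Together with (1.4), this gives (i).

Taking $G=\theta_a(FJ)$ in (1.5) shows that $[FJ]_a\le N_\Sigma(F)[J]_b$. This gives (ii) for adjacent slabs which fill $\Sigma$. Gaps are filled with the observable $1$, whose norm is at most one by (i).

Finally, (ii) gives $\nu[F^{(k)}]\le N_\Sigma(F)^k$. So the first inequality in (1.6) is an equality for $F\ge0$, and (iii) follows. $\square$

## 2 Decoupling

For a box $B=B(x,L)$ and $v\in\mathcal V$, let
$$\Sigma_v(B)=\{y:|(y-x)\cdot v|\le2L\},$$
a slab containing $B$. For an event $E$ living on $B$, define
$$\|E\|_B=\max_{v\in\mathcal V}N_{\Sigma_v(B)}(E).\tag{2.1}$$
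By Lemma 1.1, $\|\cdot\|_B$ is monotone and subadditive, and $\nu(E)\le\|E\|_B\le1$.

**Theorem 2.1** (Decoupling inequality). $(\nu\in\mathscr R)$

*Let $E_1,\dots,E_k$ live on boxes $B_i=B(x_i,L)$ contained in a box $B$. Suppose that, for some coordinate vector $e$, one has $|(x_i-x_j)\cdot e|\ge4L$ for all $i\ne j$. Then*
$$\nu\Big(\bigcap_iE_i\Big)\le\prod_i\|E_i\|_{B_i}\qquad\text{and}\qquad\Big\|\bigcap_iE_i\Big\|_B\le\prod_i\|E_i\|_{B_i}^{1/4}.\tag{2.2}$$

The second inequality is the one that can be iterated. It rests on the following lemma, which is where the diagonal mirrors first enter.

**Lemma 2.2** (Change of direction). $(\nu\in\mathscr R)$

*For every event $E$ living on a box $B$ and every $v\in\mathcal V$,*
$$\|E\|_B\le N_{\Sigma_v(B)}(E)^{1/4}.\tag{2.3}$$

*Proof.* Let $B$ have radius $L$, and write $N_u=N_{\Sigma_u(B)}(E)$. Suppose that $u\cdot u'\ne0$. Form $E^{(2k)}$ in direction $u$, and discard every second mirror image. The remaining $k$ events are the translates of $E$ by $-4Li\,t_u$, $0\le i<k$.

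Since $t_u\cdot u'$ is a non-zero integer, the corresponding translates of $\Sigma_{u'}(B)$ have disjoint interiors. Lemma 1.1(ii), applied in direction $u'$, gives $\nu[E^{(2k)}]\le N_{u'}^k$. By (1.6), $N_u\le N_{u'}^{1/2}$.

For any $u,v\in\mathcal V$ there is $u'\in\mathcal V$ orthogonal to neither. Indeed, if $u_i\ne0$ and $v_j\ne0$ with $u\perp v$, one can take $e_i+e_j$ when the supports are disjoint, and $e_i$ otherwise. If $u\not\perp v$, take $u'=u$. Hence $N_u\le N_v^{1/4}$. $\square$

*Proof of Theorem 2.1.* The slabs $\Sigma_e(B_i)$ have disjoint interiors and lie in $\Sigma_e(B)$. Hence $N_{\Sigma_e(B)}(\bigcap_iE_i)\le\prod_i\|E_i\|_{B_i}$ by Lemma 1.1(ii). This gives the first inequality, and (2.3) gives the second. $\square$

We record one more consequence. Let $\{y,z\}\subset B$ be an edge, parallel to $e_i$. Its successive mirror images in direction $e_i$, in the slab of width one containing it, form a straight line. So (1.3), Lemma 1.1 and (2.3) yield
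$$\big\|\,|\varphi_y-\varphi_z|>b\,\big\|_B\le Ce^{-cb^\alpha}.\tag{2.4}$$

## 3 Concentration and the error term

We now bound the fluctuations of linear statistics in the norm (2.1). The source of all cancellation is the following lemma.

**Lemma 3.1** (Hoeffding bound for odd observables). $(\nu\in\mathscr R,\ v\in\mathcal V,\ n\in\mathbb Z)$

*Let $X$ live on $\Sigma=\{|x\cdot v-n|\le1\}$ and satisfy $\theta_nX=-X$. Then*
$$N_\Sigma(e^X)\le e^{2\|X\|_\infty^2}.\tag{3.1}$$

*Proof.* Write $\theta=\theta_n$, $[\,\cdot\,]=[\,\cdot\,]_{n+1}$ and $\varepsilon=\|X\|_\infty$. For $\varepsilon\ge1$ the claim follows from (1.6), so let $\varepsilon<1$. Take $G,J$ as in (1.5), and set
$$P=\tfrac12(\theta G+J),\qquad Q=\tfrac12(\theta G-J).$$
Both live on $\{x\cdot v\ge n+1\}$. We have $G=\theta(P+Q)$ and $J=P-Q$, and $[P]^2+[Q]^2\le1$ by the parallelogram law.

The form $(P,Q)\mapsto\nu[\theta P\cdot Q]$ is symmetric, and non-negative by (1.2). Using $N_\Sigma(1)\le1$,
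$$\nu[GJ]=\nu[\theta P\cdot P]-\nu[\theta Q\cdot Q]\le[P]^2.$$
The form $(P,Q)\mapsto\nu[\theta P\cdot X\cdot Q]$ is antisymmetric, because $X$ is odd. Using $N_\Sigma(X)\le\varepsilon$,
$$\nu[GXJ]=2\,\nu[\theta Q\cdot X\cdot P]\le2\varepsilon[P][Q]\le\varepsilon^2[P]^2+[Q]^2.$$
Adding the two bounds, and noting that $J$ may be replaced by $-J$, we get $N_\Sigma(1+X)\le1+\varepsilon^2$. Since $|e^X-1-X|\le\varepsilon^2$, it follows that $N_\Sigma(e^X)\le1+2\varepsilon^2$. $\square$

For $t\in T$ and finitely supported $f:\mathbb Z^d\to\mathbb R$, let
$$X_{f,t}=\sum_yf(y)(\varphi_{y+t}-\varphi_y).$$

**Theorem 3.2** (Concentration). $(\nu\in\mathscr R,\ L\ge4d,\ K\ge\log L)$

*For all $t\in T$ and all $f$ supported in $B(x,L)$,*
$$\Big\|\,|X_{f,t}|>CK^{\frac1\alpha+\frac d2}|f|_2\,\Big\|_{B(x,2L)}\le e^{-K}.\tag{3.2}$$

*Proof.* Let $B=B(x,2L)$. We prove the following by induction on $k=0,\dots,d$. If $f$ is supported in the intersection of $B(x,L+2(d-k))$ with an affine subspace of dimension $k$, then
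$$\Big\|\,|X_{f,t}|>C_kK^{\frac1\alpha+\frac k2}|f|_2\,\Big\|_B\le e^{-K}\qquad\text{for all }t\in T,\ K\ge\log L.\tag{3.3}$$
All sites involved lie in $B$, since $2d+2\le L$. For $k=0$, the sites $y$ and $y+t$ are joined by two edges, so (3.3) follows from (2.4).

Let $k\ge1$, and let $u\ne0$ be a vector parallel to the affine subspace. We first reduce to the case of increments that are not orthogonal to $u$. If $t\cdot u=0$, then
$$t=t'+t''\quad\text{with }t',t''\in T\text{ and }t'\cdot u=-t''\cdot u\ne0.\tag{3.4}$$
To see this, note that up to signs of coordinates $t=2e_i$ or $t=e_i+e_j$. Choose $m$ with $u_m\ne0$. If $t=2e_i$, or if $t=e_i+e_j$ with $u_i=u_j=0$, take $t'=e_i+e_m$. In the remaining case take $t'=2e_i$.

By (3.4), $X_{f,t}$ is a sum of at most two statistics $X_{g,s}$. Here $g$ is a translate of $f$ by a vector of length at most $2$, and $s=t_v$ with $v\cdot u\ne0$.

Fix one of them. Let $g_j=g\,1\{y\cdot v=j\}$ and $Y_j=X_{g_j,s}$. At most $9L$ of the $g_j$ are non-zero, and each is supported in an affine subspace of dimension $k-1$. Put $b=C_{k-1}(8K)^{\frac1\alpha+\frac{k-1}2}$. The induction hypothesis gives
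$$\big\|\,|Y_j|>b|g_j|_2\,\big\|_B\le e^{-8K}.\tag{3.5}$$

The reflection $\theta_{v,j+1}$ exchanges $y$ and $y+s$ whenever $y\cdot v=j$. Therefore
$$\widetilde Y_j=Y_j\,1\{|Y_j|\le b|g_j|_2\}$$
is odd under this reflection, and it lives on $\{j\le y\cdot v\le j+2\}$. These slabs have disjoint interiors when $j$ ranges over one parity class. Let $Y$ be the sum of the $\widetilde Y_j$ over such a class. Lemmas 1.1(ii) and 3.1 give
$$N_{\Sigma_v(B)}(e^{\lambda Y})\le\exp\big(2\lambda^2b^2|g|_2^2\big),\qquad\lambda\in\mathbb R.$$
By Lemma 1.1(iii), the usual Chernoff argument applies, and
$$N_{\Sigma_v(B)}\big(|Y|>8\sqrt K\,b|g|_2\big)\le2e^{-8K}.$$
By (2.3), this event has norm $\|\cdot\|_B$ at most $2e^{-2K}$.

We now sum over the two statistics, the two parity classes and the events in (3.5). Since $e^K\ge L\ge12$, we obtain
$$\big\|\,|X_{f,t}|>32\sqrt K\,b|f|_2\,\big\|_B\le8e^{-2K}+18Le^{-8K}\le e^{-K}.$$
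This is (3.3) for $k$. The case $k=d$ is the theorem. $\square$

We apply this to local averages. Let $\overline\varphi_{x,L}$ be the arithmetic mean of two numbers: the average of $\varphi$ over the even sites of $B(x,L)$, and its average over the odd sites. The two sublattices are weighted equally because they may sit at different heights when $V$ is not convex. Set $\gamma=\frac14(\frac1\alpha+\frac d2)^{-1}$.

**Corollary 3.3** (Error term). $(\nu\in\mathscr R,\ C\le L\le L'\le200L)$

*If $B(z,L)\subset B(x,3L')$, then*
$$\big\|\,|\overline\varphi_{z,L}-\overline\varphi_{x,L'}|>L^{-1/4}\,\big\|_{B(x,6L')}\le e^{-cL^\gamma}.\tag{3.6}$$

*Proof.* The difference equals $\sum_yg(y)\varphi_y$. Here $g$ is supported in $B(x,3L')$, sums to zero on each parity class, and satisfies $|g|_2\le CL^{-d/2}$. We use the discrete Poincaré inequality on each parity class of this box, with steps in $T$. For every $\psi:B(x,3L')\to\mathbb R$ it gives
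$$\Big|\sum_yg(y)\psi_y\Big|\le CL|g|_2\Big(\sum_{t\in T}\ \sum_{y,\,y+t\in B(x,3L')}(\psi_{y+t}-\psi_y)^2\Big)^{1/2}.$$
By duality, $\sum_yg(y)\varphi_y=\sum_{t\in T}X_{f_t,t}$ for functions $f_t$ supported in $B(x,3L')$ with
$$|f_t|_2\le CL^{1-d/2}\le CL^{-1/2}.$$
The last inequality uses $d\ge3$. Now apply Theorem 3.2 with $K=cL^\gamma$ and $c$ small. $\square$

By (3.6) and the Borel–Cantelli lemma, $\overline\varphi_{x,L}$ converges a.s. as $L\to\infty$, to a limit which does not depend on $x$. We choose the representative of the gradient field for which this limit is zero, and call its law $\mu$ the *height measure* of $\nu$.

**Lemma 3.4.** $(\nu\in\mathscr R)$

*The height measure is invariant under all automorphisms of $\mathbb Z^d$, and*
$$\mu\big(|\overline\varphi_{x,L}|>1\big)\le Ce^{-cL^\gamma},\qquad x\in\mathbb Z^d,\ L\ge1.\tag{3.7}$$
*If $\nu$ is a gradient Gibbs measure, then $\mu$ is a Gibbs measure.*

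*Proof.* Invariance holds because the limit does not depend on $x$. For (3.7), sum (3.6) over the scales $2^jL$, $j\ge0$.

For the last claim, fix a finite set $\Lambda$ and $o\notin\Lambda$. Let $\zeta$ be the representative with $\zeta_o=0$, and let $M=\lim_L\overline\zeta_{0,L}$. Then $M$ is a function of $\zeta_{\Lambda^c}$, and $\varphi=\zeta-M$. So $\varphi_{\Lambda^c}$ and $\zeta_{\Lambda^c}$ generate the same $\sigma$-algebra up to null sets. The Gibbs kernel commutes with the addition of constants, and the claim follows. $\square$

## 4 Applications

For $h\in\mathbb R$ and $L\ge1$, let $\mathrm{LU}(h,L)$ be the *local uniqueness* event that the following two statements hold:

* $E^{\geqslant h}\cap B(0,L)$ contains a connected set of diameter at least $L$;
* any two connected subsets of $E^{\geqslant h}\cap B(0,L)$ of diameter at least $L/10$ are connected in $E^{\geqslant h}\cap B(0,2L)$.

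**Theorem 4.1.** $(d\ge3,\ V\text{ as in (0.2)})$

*There exist a Gibbs measure $\mu$ for $V$, invariant under all automorphisms of $\mathbb Z^d$, and constants $H<\infty$ and $\rho>0$, such that for all $L\ge1$*
$$\mu\big(\text{a }*\text{-path in }\{|\varphi|\ge H\}\text{ joins }0\text{ to }\{|y|=L\}\big)\le Ce^{-cL^\rho},\tag{4.1}$$
$$\mu\big(\mathrm{LU}(h,L)\text{ holds for all }h\le-H\big)\ge1-Ce^{-cL^\rho}.\tag{4.2}$$
*In particular, $\mu$-a.s., $E^{\geqslant h}$ has no infinite cluster for $h\ge H$, and exactly one for $h\le-H$. The same conclusions hold for the height measure of any $\nu\in\mathscr R$.*

By Theorem 5.1 below and Lemma 3.4, it suffices to prove the last assertion. So fix $\nu\in\mathscr R$.

Let $A^h_{x,L}$ be the event that $B(x,L)$ is joined to $\{|y-x|=2L\}$ by a $*$-path in $B(x,2L)$ along which $|\varphi_y-\overline\varphi_{x,L}|\ge h$. This event lives on $B(x,2L)$. Put
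$$p(L,h)=\|A^h_{x,L}\|_{B(x,6L)},$$
which does not depend on $x$.

**Lemma 4.2** (One-step renormalization). $(L\ge C,\ h>0)$
$$p\big(200L,\,h+L^{-1/4}\big)\le c_1\,p(L,h)^2+c_1e^{-c_2L^\gamma}.\tag{4.3}$$

*Proof.* Let $L'=200L$, and consider a path realizing $A^{h+L^{-1/4}}_{x,L'}$. Along it, some coordinate takes every value in an interval of length $L'$. Choose eight points of the path at which this coordinate takes values spaced by $25L$. Let $z_1,\dots,z_8\in L\mathbb Z^d$ be nearest lattice points to them.

The chosen coordinates of the $z_i$ differ pairwise by at least $24L$. Moreover $B(z_i,6L)\subset B(x,3L')$, and the path crosses from $B(z_i,L)$ to distance $2L$ from $z_i$. Hence either $|\overline\varphi_{z_i,L}-\overline\varphi_{x,L'}|>L^{-1/4}$ for some $i$, or $\bigcap_{i=1}^8A^h_{z_i,L}$ occurs.

By Theorem 2.1, the intersection has norm $\|\cdot\|_{B(x,6L')}$ at most $p(L,h)^{8/4}$. The first alternative is bounded by Corollary 3.3. The number of choices for $(z_1,\dots,z_8)$ depends only on $d$, so subadditivity gives (4.3). $\square$

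*Proof of Theorem 4.1.* Let $L_k=200^kL_0$, $h_{k+1}=h_k+L_k^{-1/4}$ and $a=\min(2,200^\gamma)>1$. We may assume $c_1\ge1$. Fix $L_0$ so large that Lemma 4.2 applies and
$$c_1e^{-c_2L_k^\gamma}\le(4c_1)^{-1}e^{-a^{k+1}}\qquad\text{for all }k\ge0.$$
On $A^{h_0}_{x,L_0}$, some edge of $B(x,2L_0)$ has a gradient of modulus at least $h_0/(4dL_0)$. By (2.4), we can therefore fix $h_0$ such that $p(L_0,h_0)\le(2c_1)^{-1}e^{-1}$. Induction using (4.3) then gives
$$p(L_k,h_k)\le(2c_1)^{-1}e^{-a^k},\qquad k\ge0.\tag{4.4}$$

Let $H=1+\sup_kh_k<\infty$. Given large $L$, choose $k$ with $2L_k\le L<2L_{k+1}$. The event in (4.1) is contained in $A^{h_k}_{0,L_k}\cup\{|\overline\varphi_{0,L_k}|>1\}$. So (4.1) follows from (4.4) and (3.7), with $\rho=\log a/\log200\le\gamma$.

We turn to (4.2). We use the following fact, see [DP96, Lemma 2.1] and [Ti13]. If $U$ is a connected subset of a box $Q$, and $D$ is a connected component of $Q\setminus U$, then the set of sites of $D$ having a neighbor in $U$ is $*$-connected.

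By (4.1), outside an event of probability $Ce^{-cL^\rho}$, every $*$-connected subset of $\{|\varphi|\ge H\}\cap B(0,2L)$ has diameter less than $L/100$. Assume this, and let $h\le-H$. Then the same holds for subsets of $\{\varphi<h\}\cap B(0,2L)$.

For existence, take $Q=B(0,L)$. Let $U$ consist of the face $\{y_1=-L\}$ and all sites of $Q$ reachable from it through $E^{\geqslant h}\cap Q$. Suppose that $U$ misses the opposite face, and let $D$ be the component containing that face. The sites of $D$ adjacent to $U$ form a $*$-connected subset of $\{\varphi<h\}$ which meets every line of $Q$ parallel to $e_1$. This is impossible. So $E^{\geqslant h}\cap Q$ contains a path of diameter at least $2L-1$.

For uniqueness, take $Q=B(0,2L)$. Suppose that $U$ and $U'$ are distinct clusters of $E^{\geqslant h}\cap Q$, both of diameter at least $L/10$. Let $D$ be the component of $Q\setminus U$ containing $U'$. The sites of $D$ adjacent to $U$ form a $*$-connected subset of $\{\varphi<h\}$, which separates $U$ from $U'$ in $Q$. This set lies in a cube $Q'$ of diameter less than $L/100$. But $Q\setminus Q'$ is connected and meets both $U$ and $U'$, a contradiction. This proves (4.2).

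By the Borel–Cantelli lemma, a.s. $\mathrm{LU}(h,2^k)$ holds for all large $k$ and all $h\le-H$. The large connected sets at consecutive scales are then joined to each other, and to every infinite cluster. So there is exactly one infinite cluster. Its absence for $h\ge H$ follows from (4.1). $\square$

## 5 Non-convex potentials

**Theorem 5.1.** $(V\text{ as in (0.2)})$

*The class $\mathscr R$ contains a gradient Gibbs measure for $V$.*

We first treat a finite spin space $S$, with a symmetric edge weight $w:S\times S\to(0,\infty)$ and counting measure as reference measure. Here an observable lives on $D$ if it depends only on $\varphi_D$.

**Proposition 5.2.** *Every such model has a reflection positive Gibbs measure.*

The idea is that folding a Gibbs measure along mirrors, with conditionally independent copies, does not lower its entropy. We then choose a measure which folding cannot improve. Gluing of this kind is familiar from work on Sidorenko's conjecture [Sze14]. The link between entropy and Markov properties across hyperplanes appears in [GKS90]. The conditioning on a sparse random set borrows from [Ki75] and [Mo08].

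Let $\mathscr G$ be the non-empty compact set of translation-invariant Gibbs measures. For translation-invariant $\mu$, let $s(\mu)$ be the entropy per site and
$$u(\mu)=\sum_{i=1}^d\mu[\log w(\varphi_0,\varphi_{e_i})].$$
We use the variational principle [Ge11, Chapter 15]. Let $\mathsf P$ be the limit of $|\Delta|^{-1}\log\sum_{\varphi_\Delta}W_\Delta$ along any van Hove sequence. Then
$$s(\mu)+u(\mu)\le\mathsf P,\quad\text{with equality if and only if }\mu\in\mathscr G.\tag{5.1}$$
The entropy per site is affine, also on periodic measures.

Write $\mathsf H$ for Shannon entropy. By the chain rule and martingale convergence, for every translation-invariant total order $\prec$ on $\mathbb Z^d$,
$$s(\mu)=\mathsf H(\varphi_0\mid\varphi_y,\ y\prec0).\tag{5.2}$$

Fix $\mu\in\mathscr G$ and $v\in\mathcal V$. Let $P=\{x\in\mathbb Z^d:x\cdot v=0\}$, and let $e$ be a signed coordinate vector with $e\cdot v=1$. Enlarge the probability space by i.i.d. uniform variables $U=(U_x)_{x\in\mathbb Z^d}$ on $[0,1]$, independent of $\varphi$, and write $\mathbb E$ for expectation. Set $\Pi_\delta=\{x:U_x\le\delta\}$ and
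$$\mathcal K_n^\delta=\sigma\big(U;\ \varphi_x\text{ for }x\cdot v=n\text{ or }x\in\Pi_\delta\big),\qquad\mathcal K_n=\bigcap_{\delta>0}\mathcal K_n^\delta.$$

**Lemma 5.3.** $(\mu\in\mathscr G,\ v\in\mathcal V,\ n\in\mathbb Z)$

(i) *If $\Lambda$ is a finite subset of $\{x\cdot v>n\}$ or of $\{x\cdot v<n\}$, then $\mathsf H(\varphi_\Lambda\mid\mathcal K_n)\ge s(\mu)|\Lambda|$.*

(ii) *The spins in $\{x\cdot v\ge n\}$ and those in $\{x\cdot v\le n\}$ are conditionally independent given $\mathcal K_n$.*

*Proof.* We may take $n=0$. Write $s=s(\mu)$.

(i) By symmetry, assume $\Lambda\subset\{x\cdot v>0\}$. Choose $\prec$ so that lower levels come first. The chain rule gives $\mathsf H(\varphi_\Lambda\mid\mathcal K_0^\delta)\ge s_\delta|\Lambda|$, where
$$s_\delta=\mathsf H\big(\varphi_0\mid U;\ \varphi_y\text{ for }y\prec0\text{ or }y\in\Pi_\delta\big).$$
As in (5.2), $s_\delta$ is the limit over large boxes $\Delta$ of $|\Delta|^{-1}\mathsf H(\varphi_\Delta\mid U,\varphi_{\Pi_\delta\cap\Delta})$. Hence $s_\delta\ge s-\delta\log|S|$. Since $\mathcal K_0\subset\mathcal K_0^\delta$ for all $\delta>0$, (i) follows.

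(ii) Fix $N\ge1$ and put $\Sigma=\{1\le x\cdot v\le N\}$. Let $D$ be a large box in the lattice $P$, and $\Lambda=\bigcup_{j=1}^N(D+je)$. We first claim that
$$\limsup_{D\uparrow P}|D|^{-1}\mathsf H(\varphi_\Lambda\mid\varphi_D)\le Ns.\tag{5.3}$$
Stack $M$ translates of $D\cup\Lambda$ along $e$, so that consecutive ones share a face, and call their union $\Delta$. Give each translate its law under $\mu$, and glue them as a Markov chain along the shared faces. The resulting measure has entropy at least $M\,\mathsf H(\varphi_\Lambda\mid\varphi_D)$.

Every edge of $\Delta$ lies in one translate. So the mean of $\log W_\Delta$ is $|\Delta|(u(\mu)+o(1))$ as $M\to\infty$ and $D\uparrow P$. The entropy plus this mean is at most $\log\sum W_\Delta=|\Delta|(\mathsf P+o(1))$. Now (5.1) gives (5.3).

Next, apply the chain rule to $\Lambda$ in the order of increasing $U_x$. For any family $\mathcal A$ of spins outside $\Lambda$,
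$$\mathsf H(\varphi_\Lambda\mid\mathcal A)=\sum_{x\in\Lambda}\int_0^1\mathsf H\big(\varphi_x\mid\mathcal A,\,U,\,\varphi_{(\Pi_\delta\cap\Lambda)\setminus\{x\}}\big)\,d\delta.\tag{5.4}$$
Let $\varphi_{\le0}$ denote the spins at levels $\le0$. For $x\in\Sigma$, define
$$a_x(\delta)=\mathsf H\big(\varphi_x\mid\varphi_P,\,U,\,\varphi_{(\Pi_\delta\cap\Sigma)\setminus\{x\}}\big),\qquad b_x(\delta)=\mathsf H\big(\varphi_x\mid\varphi_{\le0},\,U,\,\varphi_{(\Pi_\delta\cap\Sigma)\setminus\{x\}}\big).$$
Then $b_x\le a_x$, and both depend only on the level of $x$. By (5.3) and (5.4),
$$\sum_{j=1}^N\int_0^1a_{je}(\delta)\,d\delta\le Ns.$$
On the other hand, (5.2) gives $\mathsf H(\varphi_\Lambda\mid\varphi_{\le0})\ge Ns|D|$. By (5.4) and martingale convergence as $D\uparrow P$,
$$\sum_{j=1}^N\int_0^1b_{je}(\delta)\,d\delta\ge Ns.$$
Therefore $a_x(\delta)=b_x(\delta)$ for a.e. $\delta$, simultaneously for all $N$ and $x$.

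Fix such a $\delta\in(0,1)$. For almost every value $\pi$ of $\Pi_\delta$, each $\varphi_x$, $x\in\Sigma$, is independent of $\varphi_{\le0}$ given $\varphi_{P\cup(\pi\cap\Sigma)}$. The same holds after adding finitely many sites to $\pi$, since the law of the enlarged set is absolutely continuous with respect to that of $\Pi_\delta$. By the chain rule, we may thus replace $\varphi_x$ by any finite family of spins in $\Sigma$.

Let $N\to\infty$. For local $F$ living on $\{x\cdot v\ge0\}$, we obtain
$$\mathbb E[F\mid\varphi_{\le0},\,U,\,\varphi_{\Pi_\delta\cap\{x\cdot v>0\}}]=\mathbb E[F\mid\varphi_P,\,U,\,\varphi_{\Pi_\delta\cap\{x\cdot v>0\}}].$$
The $\sigma$-algebra $\mathcal K_0^\delta$ lies between the two conditionings. So the two half-spaces are conditionally independent given $\mathcal K_0^\delta$. Let $\delta\downarrow0$ along admissible values and use reverse martingale convergence. $\square$

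Call a family $(O_c)_{c\in\mathcal C}$ of local observables *covariant* if $\mathcal C\subset\mathbb R^d$ is invariant under automorphisms, finite modulo $\mathbb Z^d$, and $gO_c=O_{gc}$ for all automorphisms $g$. For translation-invariant $\mu$ we then set
$$O(\mu)=\sum_{c\in\mathcal C/\mathbb Z^d}\mu[O_c].$$

**Lemma 5.4** (Folding). $(\mu\in\mathscr G,\ v\in\mathcal V,\ N\ge1)$

*There is a periodic measure $\mu'$ whose average $\widetilde\mu$ over translations belongs to $\mathscr G$, with the following properties. For $F,G$ living on $\{0\le x\cdot v\le N\}$ and $n\in\{0,N\}$,*
$$\mu'[F\cdot\theta_nG]=\mathbb E\big[\mathbb E[F\mid\mathcal K_n]\,\mathbb E[G\mid\mathcal K_n]\big].\tag{5.5}$$
*For every covariant family,*
$$N\big(O(\widetilde\mu)-O(\mu)\big)={\sum_c}'\big(\mu'[O_c]-\mu[O_c]\big).\tag{5.6}$$
*The sum runs over $c\in\mathcal C/P$ with $0\le c\cdot v\le N$, and the terms at levels $0$ and $N$ have weight $\frac12$.*

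*Proof.* Let $(\omega_j)_{j\in\mathbb Z}$ be a Markov chain of copies of $(\varphi,U)$, defined as follows. The copy $\omega_j$ is obtained from $\omega_{j-1}$ by resampling conditionally on $\mathcal K_0$ if $j$ is even, and on $\mathcal K_N$ if $j$ is odd. Both kernels are reversible.

Let $\mathrm f:\mathbb Z^d\to\{0\le x\cdot v\le N\}$ be the folding map of the group generated by $\theta_0$ and $\theta_N$. For $jN\le x\cdot v\le(j+1)N$, let $\varphi'_x$ be the spin of $\omega_j$ at $\mathrm f(x)$. The two definitions on a common mirror agree, since the spins at level $n$ are $\mathcal K_n$-measurable.

The law $\mu'$ of $\varphi'$ satisfies (5.5). It is invariant under $\theta_0$, $\theta_N$ and translations in $P$. Hence it is periodic, and averaging over one period gives (5.6).

Apply (5.6) to the logarithms of the edge weights, indexed by midpoints. Every edge in the sum lies in $\{0\le x\cdot v\le N\}$, where $\mu'$ and $\mu$ agree. So $u(\widetilde\mu)=u(\mu)$.

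For a box $\Delta$, let $\Delta_j=\Delta\cap\{jN<x\cdot v\le(j+1)N\}$. By the Markov property of the chain and Lemma 5.3(i),
$$\mathsf H(\varphi'_\Delta)\ge\sum_j\mathsf H\big(\varphi'_{\Delta_j}\mid\omega_i,\ i<j\big)\ge s(\mu)|\Delta|.$$
Thus $s(\widetilde\mu)\ge s(\mu)$, and $\widetilde\mu\in\mathscr G$ by (5.1). $\square$

*Proof of Proposition 5.2.* The *radius* of a finite subset of $\mathbb Z^d$ is the radius of the smallest Euclidean ball containing it. Its possible values form a sequence $0=r_0<r_1<\cdots$ tending to infinity. Let $\mathcal C_k$ be the set of centers of the smallest balls of sets of radius $r_k$. For $c\in\mathcal C_k$, let $D_c$ be the set of sites within Euclidean distance $r_k$ of $c$. Define the covariant family
$$O^k_c=\exp\Big(\sum_{\{x,y\}\subset D_c,\ x\ne y}|x-y|_2^{2-d}\,1\{\varphi_x=\varphi_y\}\Big).$$

Suppose that $c$ lies on a mirror, with reflection $\theta$. We claim that
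$$O^k_c=\sum_iF_{c,i}\cdot\theta F_{c,i},\tag{5.7}$$
where the $F_{c,i}$ form a basis of the observables living on the closed upper half of $D_c$.

Let $D^+$ be the open upper half. Split points into a component $x_\parallel$ along the mirror and a distance $x_\perp$ from it. The Fourier representation of the Newtonian kernel gives
$$\sum_{x,y\in D^+}\lambda_x\lambda_y\,|x-\theta y|_2^{2-d}=C\int_{\mathbb R^{d-1}}\Big|\sum_{x\in D^+}\lambda_xe^{i\xi\cdot x_\parallel-|\xi|_2x_\perp}\Big|^2\frac{d\xi}{|\xi|_2}.$$
This is positive for real $\lambda\ne0$, because the exponents are distinct along a generic ray.

Hence the pairs crossing the mirror contribute to $O_c^k$ a factor $\exp\langle\Phi(\varphi_{D^+}),\Phi((\varphi\circ\theta)_{D^+})\rangle$, for an injective map $\Phi$ into a Euclidean space. Such a kernel is strictly positive definite. Once the spins on the mirror are fixed, the remaining pairs contribute a positive function times its mirror image. Diagonalizing the kernel for each value of the spins on the mirror gives (5.7).

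Let $\mathscr G_0=\mathscr G$, and let $\mathscr G_k$ be the set of maximizers of $O^k$ in $\mathscr G_{k-1}$. These are nested non-empty compact sets. We show by induction that every $\mu\in\mathscr G_k$ has the following property.

$(\mathrm P_k)$: *Let $\theta=\theta_{v,n}$. If $F$ lives on a set $A$ contained in one closed side of the mirror, and $A\cup\theta A$ has radius at most $r_k$, then $\mathbb E[F\mid\mathcal K_n]=\mathbb E[\theta F\mid\mathcal K_n]$.*

Property $(\mathrm P_0)$ is trivial. Let $\mu\in\mathscr G_k$, so that $(\mathrm P_{k-1})$ holds. Fix $v$, and apply Lemma 5.4 with $N$ large compared to $r_k$. We evaluate (5.6) for $O^m$, $1\le m\le k$.

First let $0<c\cdot v<N$. If $D_c$ lies in the slab, its term vanishes. Otherwise $D_c$ crosses exactly one of the two mirrors, say at level $0$. Let $A$ be the part of $D_c$ at levels $\le0$, and let $\ell>0$ be the Euclidean distance from $c$ to the mirror. Then $A\cup\theta_0A$ has radius at most $(r_m^2-\ell^2)^{1/2}<r_m$, hence at most $r_{k-1}$.

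Write $O_c^m$ as a sum of products $FG$, with $F$ living on the slab and $G$ living on $A$. By (5.5), $(\mathrm P_{k-1})$ and Lemma 5.3(ii), in this order,
$$\mu'[FG]=\mathbb E\big[\mathbb E[F|\mathcal K_0]\,\mathbb E[\theta_0G|\mathcal K_0]\big]=\mathbb E\big[\mathbb E[F|\mathcal K_0]\,\mathbb E[G|\mathcal K_0]\big]=\mu[FG].$$
So this term vanishes too.

Next let $c\cdot v=0$. Use (5.7), and put $X_{c,i}=\mathbb E[F_{c,i}\mid\mathcal K_0]$ and $X'_{c,i}=\mathbb E[\theta_0F_{c,i}\mid\mathcal K_0]$. By (5.5), Lemma 5.3(ii) and translation invariance,
$$\mu'[O^m_c]=\sum_i\mathbb E[X_{c,i}^2],\qquad\mu'[O^m_{c+Ne}]=\sum_i\mathbb E[X_{c,i}'^{\,2}],\qquad\mu[O^m_c]=\mu[O^m_{c+Ne}]=\sum_i\mathbb E[X_{c,i}X'_{c,i}].$$
Altogether,
$$N\big(O^m(\widetilde\mu)-O^m(\mu)\big)=\frac12\sum_{c\in\mathcal C_m/P,\ c\cdot v=0}\ \sum_i\mathbb E\big[(X_{c,i}-X'_{c,i})^2\big].\tag{5.8}$$

For $m<k$ the right-hand side vanishes by $(\mathrm P_{k-1})$. Hence $\widetilde\mu\in\mathscr G_{k-1}$. Since $\mu$ maximizes $O^k$ on $\mathscr G_{k-1}$, the right-hand side vanishes for $m=k$ as well.

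If $A\cup\theta_0A$ has radius $r_k$, its smallest ball is unique, and so is centered at a point $c\in\mathcal C_k$ on the mirror. As the $F_{c,i}$ form a basis, $(\mathrm P_k)$ follows for $n=0$. It follows for all $n$ by translation invariance.

Finally, take $\mu\in\bigcap_k\mathscr G_k$. For local $F,G$ living on the same side of any mirror,
$$\mu[F\cdot\theta_nG]=\mathbb E\big[\mathbb E[F\mid\mathcal K_n]\,\mathbb E[G\mid\mathcal K_n]\big].$$
This form is symmetric and non-negative. So $\mu$ is invariant under all reflections and satisfies (1.2). Reflections and translations generate all automorphisms. $\square$

*Proof of Theorem 5.1.* We approximate $\mathbb R$ by a long discretized circle.

*Step 1: approximation.* Adding a constant to $V$, we may assume $w(\eta)\le\frac12e^{-2A}e^{-A|\eta|^\alpha}$. Let $\mathbb T_n=\mathbb R/n\mathbb Z$, where differences are represented in $[-n/2,n/2)$. Divide $\mathbb T_n$ into arcs of length $1/n$. Let $w_n(s,s')$ be the average of $w(\cdot-\cdot)$ over the product of the arcs containing $s$ and $s'$, plus $\frac12e^{-An^\alpha}$. Then
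$$0<w_n(s,s')\le e^{-A|s-s'|^\alpha},\qquad\sup_{s'}\int_{\mathbb T_n}|w_n(s,s')-w(s-s')|\,ds\to0.\tag{5.9}$$
The convergence follows from the continuity of translations in $L^1$.

Apply Proposition 5.2 with the arcs as spins, and replace each arc by an independent uniform point in it. This gives a Gibbs measure $\mu_n$ for $w_n$ on $\mathbb T_n^{\mathbb Z^d}$. It is reflection positive, as one sees by conditioning on the uniform variables on the mirror. Write $W_{n,\Lambda}$ for the weight $W_\Lambda$ formed with $w_n$.

The function $(s_1,\dots,s_{2d})\mapsto\int\prod_iw(s-s_i)\,ds$ is continuous, and positive at the origin. Confine the even spins to a small interval around $0$ and integrate out the odd ones. By (5.9), we obtain
$$\int W_{n,\Delta}\,d\varphi_\Delta\ge c^{|\Delta|}\qquad\text{for all boxes }\Delta\text{ and all large }n.\tag{5.10}$$

*Step 2: a chessboard bound.* Let $\Lambda=\prod_i[1,\ell_i]$, with corner $o=(1,\dots,1)$, and let $E$ depend on $\varphi_\Lambda$. We claim that for large $n$
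$$\mu_n(E)\le C^{|\Lambda|}I_n(E),\qquad I_n(E)=\sup_s\int1_E\,w_n(s,\varphi_o)\,W_{n,\Lambda}\,d\varphi_\Lambda.\tag{5.11}$$
By (1.4), $\mu_n(E)^2\le\mu_n(E\cap\theta E)$ whenever $E$ lives on one side of the mirror of $\theta$. Use this for the mirrors $x_i=2^j(\ell_i+1)$, $0\le j<k$, $1\le i\le d$. We get $\mu_n(E)^{2^{kd}}\le\mu_n(E_k)$, where $E_k$ is an intersection of $2^{kd}$ copies of $E$ inside $\Delta=\prod_i[0,2^k(\ell_i+1)]$.

The Gibbs property and (5.10) bound $\mu_n(E_k)$ by $e^{o(|\Delta|)}c^{-|\Delta|}\int1_{E_k}W_{n,\Delta}\,d\varphi_\Delta$ as $k\to\infty$, with $n$ fixed. The sites of $\Delta$ outside the copies of $\Lambda$ form a connected set. In the integral, keep the following edges and bound all other weights by $1$:

* the edges inside the copies of $\Lambda$;
* a spanning tree of the remaining sites;
* one edge joining each copy of $o$ to that tree.

The integral is then at most $nC^{|\Delta|}I_n(E)^{2^{kd}}$. Since $\prod_i(\ell_i+1)\le2^d|\Lambda|$, letting $k\to\infty$ gives (5.11).

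*Step 3: the limit.* Applied to a straight segment, (5.11) and (5.9) give (1.3) for $\mu_n$, with constants independent of $n$. So the differences $(\varphi_x-\varphi_0)_x$ are tight. Let $\nu$ be a weak subsequential limit.

Invariance and (1.2) pass to the limit for bounded continuous local observables, and extend to all observables by density in $L^2$. The bound (1.3) passes to the limit because it concerns open sets. Thus $\nu\in\mathscr R$.

Apply (5.11) to bounded open sets of differences, and use (5.9). It follows that, for every box $\Lambda$, the law of $(\varphi_x-\varphi_o)_{x\in\Lambda\setminus\{o\}}$ under $\nu$ has a density bounded by $C^{|\Lambda|}W_\Lambda$. By Fubini's theorem, $Z^\Lambda>0$ holds $\nu$-a.s. for every finite $\Lambda$.

Finally, fix a finite set $\Lambda$ and normalize $\varphi_o=0$ at some $o\notin\Lambda$. We claim that the measure
$$\nu(d\varphi)\,W^\Lambda(\varphi'_\Lambda,\varphi_{\Lambda^c})\,d\varphi'_\Lambda\tag{5.12}$$
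is invariant under the exchange of $\varphi_\Lambda$ and $\varphi'_\Lambda$. The analogous statement for $\mu_n$ and $w_n$ is the Gibbs property. Test it against a continuous compactly supported function of finitely many differences, and integrate over $\varphi'_\Lambda$ first.

Every edge in $W^\Lambda$ has an endpoint which is integrated. So by (5.9), replacing $w_n$ by $w$ causes an error that tends to zero uniformly. The resulting function of $\varphi$ is bounded and continuous, again by continuity of translations in $L^1$. Hence the invariance passes to the limit.

Together with $Z^\Lambda>0$, the invariance of (5.12) says that the conditional law of $\varphi_\Lambda$ is $W^\Lambda d\varphi_\Lambda/Z^\Lambda$. So $\nu$ is a gradient Gibbs measure. $\square$

**Remark 5.5.** 1) (Choice of the measure). Theorem 4.1 covers every gradient Gibbs measure in $\mathscr R$. We do not prove that these include the limits of finite-volume measures with zero boundary condition, which are the objects of [Ro16] and [BLL75]. For smooth uniformly convex $V$, as in [FS97], the gradient law is the usual one. Indeed its ergodic components have zero tilt, and the ergodic gradient Gibbs measure with zero tilt is unique by [FS97].

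2) (Form of the decoupling). The right-hand side of (2.2) involves norms rather than probabilities. This suffices for Theorem 4.1, where the initial estimate comes from (2.4). It does not verify the decoupling hypothesis under which a shape theorem and a quenched invariance principle are derived in [Ro16], and we do not claim those results here.

3) (Open problems). The exponents in (3.2) and (4.1) are not optimal for the Gaussian free field. It would be interesting to obtain Gaussian tails in (3.2), and to decide whether the transition is sharp for non-convex $V$. $\square$
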